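\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\UN}{\mathrm{U}(N)}
\newcommand{\ON}{\mathrm{O}(N)}
\newcommand{\SpN}{\mathrm{Sp}(N)}

\title{Weingarten Functions in the Whole Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nissim proved that the Weingarten functions of $\UN$, $\ON$ and $\SpN$ in degree $n$ are uniformly close to their large--$N$ approximations when $n=o(N^{2/3})$. We treat the whole stable range $n\le N$. For all three groups we determine the largest ratio between the Weingarten function and its approximation, up to a constant factor for all $n\le N$, and up to a factor $1+o(1)$ when $n^3/N^2\to\infty$. The full cycle is not extremal. We also show that the best constant in Nissim's unitary bound is $7/12$, whereas Collins and Matsumoto had predicted $1/3$. Finally, we give a necessary and sufficient condition on the cycle type for the unitary large--$N$ limit to hold, and we find logarithmic asymptotics for every cycle type. The proofs express Weingarten functions as moments of a Laguerre ensemble and separate its extreme particles from the others.
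\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}

Haar integrals of polynomials on $\UN$, $\ON$ and $\SpN$ are finite sums of values of Weingarten functions \cite{Col,Mat}. Applications such as strong asymptotic freeness \cite{BC} require estimates in which the degree of the polynomial grows with $N$.

The unitary Weingarten function $\Wg^{\mathrm U}_N$ is a class function on $S_n$. Let $\sigma\in S_n$ have cycle type $\mu=(\mu_1\ge\dots\ge\mu_\ell)$. Put $|\sigma|=n-\ell$ and $\mathrm{Moeb}(\sigma)=(-1)^{|\sigma|}\prod_i\mathrm{Cat}(\mu_i-1)$, and write
\begin{equation}\label{eq:R}
R(\mu)=\frac{N^{n+|\sigma|}\Wg^{\mathrm U}_N(\sigma)}{\mathrm{Moeb}(\sigma)},\qquad t=\frac{n^3}{N^2}.
\end{equation}
For fixed $n$ we have $R(\mu)\to1$ as $N\to\infty$. For the full cycle there is an exact formula \cite{Col},
\begin{equation}\label{eq:cycle}
R((n))=\Pi_n:=\prod_{j=1}^{n-1}\Big(1-\frac{j^2}{N^2}\Big)^{-1}.
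\end{equation}

Collins and Matsumoto \cite{CM} proved $R(\mu)\le(1-6n^{7/2}/N^2)^{-1}$ for $N>\sqrt6\,n^{7/4}$. On the basis of \eqref{eq:cycle} they suggested that the optimal bound is $(1-t/3)^{-1}$ \cite[Section 3.2]{CM}. Nissim \cite{Nis} established the predicted exponent:
\begin{equation}\label{eq:Nissim}
R(\mu)\le\frac1{1-Ct}\qquad\text{for }t<1/C,\quad C=6\sqrt8\times10^6.
\end{equation}
That paper also contains orthogonal and symplectic analogues, an estimate for bounded $|\sigma|$, and the bound $\log R(\mu)\le25|\sigma|n^{5/2}/N^2+\log|\sigma|+2$ for $|\sigma|\ge4$ and $n\le10^{-4}N^{4/5}$. It asks for a logarithmic estimate valid for all $n=o(N)$. To our knowledge these are the best uniform estimates available.

We work in the whole \emph{stable range} $n\le N$, which is the range where the Gram matrix defining the Weingarten function is invertible. Our main result computes $\max_\mu R(\mu)$ asymptotically in this range.

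The proof starts from the known relation between Weingarten functions and inverse Wishart moments \cite{GLM,CMS,CDO}. Letting the size of the Wishart matrix tend to infinity turns each Weingarten value into the expectation of a product of positive random variables. Single-trace moments in this hard-edge limit, which correspond to full cycles, are studied in \cite{MS}, and the coefficients of \eqref{eq:cycle} are studied in \cite{BL}. We need products of arbitrarily many traces, and our main tool is a one-sided loop equation that holds after conditioning on the extreme particles. The loop equation was already used to bound Weingarten functions in \cite[Section 4]{Nis}, through a weighted supremum norm.

\subsection{Main Results and Discussion}

Throughout, $1\le n\le N$ are integers, $A\asymp B$ means that $A/B$ lies between two positive absolute constants, and
\[
c_*=\frac{3}{2e}(16\pi)^{1/3}=2.036\ldots
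\]

\begin{theorem}\label{thm:U}
Let $G=\UN$. For all $n\le N$,
\[
\max_{\mu\vdash n}R(\mu)\asymp\frac{\exp(c_*t^{1/3})}{\sqrt{1+t}}\,\Pi_n .
\]
Moreover, as $t\to\infty$, uniformly in $n\le N$,
\[
\max_{\mu\vdash n}R(\mu)=\big(1+O(t^{-1/3})\big)\frac{\exp(c_*t^{1/3})}{4\sqrt{\pi t}}\,\Pi_n .
\]
\end{theorem}

\begin{remark}
The maximum exceeds the value at the full cycle by an unbounded factor. It is attained asymptotically when all cycles have length close to $e(16\pi)^{-1/3}N^{2/3}$.
\end{remark}

For $\ON$ and $\SpN\subset\mathrm U(2N)$ the ratio $R(\mu)$ is defined in the same way, with $\mu$ a coset type; see Section \ref{sec:Wg}.

\begin{theorem}\label{thm:O}
As $t\to\infty$, uniformly in $n\le N$,
\[
\max_{\mu\vdash n}R(\mu)=\big(1+O(t^{-1/3})\big)\,\Pi_n\times
\begin{cases}
\dfrac{(1+n/N)^2}{16\sqrt\pi\,t^{3/2}}\exp\big(c_*(4t)^{1/3}\big),&G=\ON,\\[3mm]
\dfrac1{2(1+n/N)}\exp\big(c_*(t/4)^{1/3}\big),&G=\SpN.
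\end{cases}
\]
When $t$ stays bounded, $R(\mu)$ is bounded away from $0$ and $\infty$, uniformly in $\mu$.
\end{theorem}

For small $t$ we obtain the best constant in \eqref{eq:Nissim} and the best leading constants for the other two groups.

\begin{theorem}\label{thm:const}
For every $\mu\vdash n\le N$,
\begin{align*}
1&\le R(\mu)\le\big(1-\tfrac7{12}t\big)^{-1}&&\text{for }\UN,\\
e^{-\sqrt{\pi t}}&\le R(\mu)\le\big(1-\tfrac76t\big)^{-1}&&\text{for }\ON,\\
1&\le R(\mu)\le\big(1-\tfrac12\sqrt{\pi t}-\tfrac7{24}t\big)^{-1}&&\text{for }\SpN,
\end{align*}
where each upper bound holds whenever its bracket is positive. The constants $7/12$, $\sqrt\pi$ and $\sqrt\pi/2$, in the first, second and third line respectively, cannot be lowered.
\end{theorem}

Thus the bound $(1-t/3)^{-1}$ is false. It already fails for $\mu=(3,2)$ and large $N$.

The remaining results concern individual cycle types. Put $n_k=\mu_1+\dots+\mu_k$ and
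\[
Q(\mu)=\sum_i\mu_i^2n_i,\qquad
B(\mu)=\sum_i\sum_{j=1}^{\mu_i-1}j^2+\sum_{i<j}\frac{2\mu_i\mu_j(2\mu_i-1)(2\mu_j-1)}{\mu_i+\mu_j}.
\]

\begin{theorem}\label{thm:crit}
Let $G=\UN$ and $2\le n\le N$. There are absolute constants $c,C>0$ such that
\[
1+\frac{B(\mu)}{N^2}\le R(\mu)\le1+\frac{B(\mu)}{N^2}+C\,\frac{B(\mu)^2}{N^4},
\]
where the upper bound requires $B(\mu)\le cN^2$. Also $Q(\mu)/8\le B(\mu)\le8Q(\mu)$. Hence, along any sequence of pairs $(\mu,N)$, we have $R(\mu)\to1$ if and only if $Q(\mu)/N^2\to0$.
\end{theorem}

For example, the large--$N$ limit holds whenever $\mu_1n^2=o(N^2)$, and whenever $|\sigma|^3+n^2=o(N^2)$. The next statement settles the problem on logarithmic estimates posed in \cite{Nis}.

\begin{cor}\label{cor:log}
Let $G=\UN$. There are absolute constants $c,C>0$ such that $0\le\log R(\mu)\le Ct$ for all $n\le N$, and $\log R(\mu)\le C(|\sigma|^3+n^2)/N^2$ for $n\le cN$.
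\end{cor}

On the scale $t$ we can evaluate $\log R(\mu)$ for every $\mu$.

\begin{theorem}\label{thm:log}
For each of the three groups, as $t\to\infty$, uniformly in $\mu\vdash n\le N$,
\[
\log R(\mu)=\max_{0\le k\le\ell}\big(\log\Pi_{n_k}-k\log t\big)+o(t),
\]
where $n_0=0$ and $\Pi_0=1$.
\end{theorem}

\begin{remark}
Suppose that $n=o(N)$, $t\to\infty$, and all parts are asymptotic to $x(N/n)^2\log t$. Then $t^{-1}\log R(\mu)\to\max(0,\frac13-\frac1x)$, so there is a phase transition at $x=3$.
\end{remark}

When $t$ tends to a positive constant, we determine the maximum only up to a constant factor. We do not treat the unstable range $n>N$.

\section{Notation and Background}

\subsection{Partitions and Catalan Numbers}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $|\nu|$ and $\ell(\nu)$ for the size and length of a partition, $\mu\cup\nu$ for the union of the parts, and $(a,\nu)$ for $\nu$ with a part $a$ adjoined. Replacing $\nu_i$ by $\nu_i+a$ gives the partition $\nu^{i,a}$. Put
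\[
c_a=\mathrm{Cat}(a-1)=\frac1{4a-2}\binom{2a}a,\qquad b_a=\frac{Nc_a}{4^a},\qquad p_a(j)=\frac{c_jc_{a-j}}{c_a},
\]
and $c_\mu=\prod_ic_{\mu_i}$, $b_\mu=\prod_ib_{\mu_i}$. For $a\ge2$, $p_a$ is a probability distribution on $\{1,\dots,a-1\}$. The bounds $(\pi(a+\frac12))^{-1/2}\le4^{-a}\binom{2a}a\le(\pi a)^{-1/2}$ give
\begin{equation}\label{eq:b}
\frac N{4\sqrt\pi\,a^{3/2}}\le b_a\le\frac N{a^{3/2}},\qquad b_a=\frac{N}{4\sqrt\pi\,a^{3/2}}\big(1+O(1/a)\big).
\end{equation}
Let $t_k=k^3/N^2$. Expanding $-\log(1-j^2/N^2)$ as a power series gives, for indices at most $N$,
\begin{equation}\label{eq:Pi}
0\le\log\Pi_k\le t_k,\qquad
\log\frac{\Pi_{k+l}}{\Pi_k\Pi_l}\ge\sum_{j=0}^{l-1}\frac{(k+j)^2-j^2}{N^2}=\frac{kl(k+l-1)}{N^2}.
\end{equation}
Since $t\le n\le N$, both $n$ and $N$ are large when $t$ is large.

\subsection{The Weingarten Functions}\label{sec:Wg}

The orthogonal Weingarten function of a pairing of coset type $\mu\vdash n$ is the value at $z=N$ of the rational function
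\begin{equation}\label{eq:zonal}
\Wg^{\mathrm O}_z(\mu)=\frac{2^nn!}{(2n)!}\sum_{\rho\vdash n}\frac{f^{2\rho}\,\omega^\rho(\mu)}{\prod_{(i,j)\in\rho}(z+2j-i-1)},
\end{equation}
and the symplectic one is $\pm\Wg^{\mathrm O}_{-2N}(\mu)$ \cite[Section 2]{Mat}. Here $f^{2\rho}$ is a dimension and $\omega^\rho$ is a zonal spherical function; both equal $1$ for $\rho=(n)$. Neither $N$ nor $-2N$ is a pole when $n\le N$. We define
\[
R(\mu)=\frac{z^{2n-\ell}\,\Wg_z(\mu)}{(-1)^{n-\ell}c_\mu},\qquad
(\Wg,z,\theta)=\begin{cases}(\Wg^{\mathrm U},N,1),&G=\UN,\\(\Wg^{\mathrm O},N,2),&G=\ON,\\(\Wg^{\mathrm O},-2N,\frac12),&G=\SpN.\end{cases}
\]
The parameter $\theta$ lets us treat the groups together. Set
\[
W(\mu)=b_\mu R(\mu),\qquad W(\varnothing)=R(\varnothing)=1,\qquad w_k=W((k)),\qquad N_a=N+(\theta-1)(a-1).
\]

\subsection{The Loop Equation}

The orthogonality relation of \cite[Section 2]{CM} is
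\[
N\,\Wg^{\mathrm U}_N(\sigma)=-\sum_{i<n}\Wg^{\mathrm U}_N((i\ n)\sigma)+\delta_{\sigma(n),n}\Wg^{\mathrm U}_N(\sigma|_{[n-1]}).
\]
Suppose that $\sigma$ has type $(a,\nu)$, with $n$ in the cycle of length $a$. For each $j<a$ one transposition splits $a$ into $(j,a-j)$, and $\nu_i$ transpositions merge $a$ with $\nu_i$. The relation for $\Wg_z^{\mathrm O}$ has the same form, with the transpositions $(i\ \,2n-1)$, $i\le2n-2$, acting on pairings \cite[Section 4]{CM}. It is an identity of rational functions of $z$. In that case there is again one splitting for each $j$, there are $2\nu_i$ mergers with $\nu_i$, and $a-1$ transpositions preserve the type \cite[Section 5.1]{Nis}. In our normalization, for $a+|\nu|\le N$, all three relations read
\begin{equation}\label{eq:loop}
N_aW(a,\nu)=\sum_{j=1}^{a-1}W(j,a-j,\nu)+\theta\sum_i\nu_iW(\nu^{i,a})+\delta_{a,1}\frac{N^2}4W(\nu).
\end{equation}

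Let $\kappa\ge0$ and $m\le N$. A function $f$ on partitions of size at most $m$ is a \emph{$\kappa$-subsolution} if, whenever $a+|\nu|\le m$,
\[
N_af(a,\nu)\le\sum_{j=1}^{a-1}f(j,a-j,\nu)+\theta\sum_i\nu_if(\nu^{i,a})+
\begin{cases}\frac{N^2}4f(\nu),&a=1,\\ \kappa f(a-1,\nu),&a\ge2.\end{cases}
\]
It is a \emph{$\kappa$-solution} if equality always holds.

\begin{lemma}\label{lem:max}
A $\kappa$-subsolution with $f(\varnothing)=0$ is nonpositive.
\end{lemma}

\begin{proof}
Assume that $f\le0$ on partitions of size less than $k$. Let $g$ be the maximum of $\theta^{-\ell(\mu)}f(\mu)$ over $\mu\vdash k$, attained at $(a,\nu)$. Then $N_ag\le\theta(a-1)g+(k-a)g$. This says $(N-k+1)g\le0$, so $g\le0$.
\end{proof}

\section{Unitary Group: Proof of Theorem \ref{thm:U}}

We keep $\theta$ general, so that the results of this section apply to all three groups.

\subsection{The Particle System}

For an integer $M\geq1$ put $\kappa=N^2/(4\theta M)$. Let $E_M$ be expectation for the Laguerre ensemble on $0<\lambda_1<\dots<\lambda_M$, with density
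\[
p(\lambda)\propto\prod_r\lambda_r^Ne^{-\kappa\lambda_r}\prod_{r<r'}(\lambda_{r'}-\lambda_r)^{2\theta}.
\]
Put $y_r=1/\lambda_r$, so that $y_1$ is the largest particle, and $\bar y_r=\max(1,y_r)$. For $0\le K<M$ define
\[
q^{(K)}_a=\theta\sum_{r>K}y_r^a,\qquad q^{(K)}_\nu=\prod_iq^{(K)}_{\nu_i},\qquad D_a=\sum_{r>K}y_r^{a+1}\frac{\partial}{\partial y_r}.
\]
Then $D_aq^{(K)}_j=jq^{(K)}_{a+j}$, and $\kappa q_0^{(K)}\le N^2/4$ with equality for $K=0$.

Fix $K$ and a nonincreasing Lipschitz function $\phi:(0,\infty)\to[0,1]$. Let $Z$ be either $\bar y_{K+1}$ or a constant that is at least $1$. A \emph{test function} of degree $d_0+d_1+|\nu|$ is a function
\[
F=\phi(y_{K+1})\,Z^{d_0}\,y_1^{d_1}\,q_\nu^{(K)},
\]
where $d_0,d_1\ge0$ are integers and $d_1=0$ if $K=0$.

\begin{lemma}\label{lem:ibp}
Write $q=q^{(K)}$ and $E'=E_M[\,\cdot\mid y_1,\dots,y_K]$. If $a\ge1$ and $F$ is a test function of degree at most $N-a$, then
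\[
N_aE'[q_aF]\le E'\Big[\sum_{j=1}^{a-1}q_jq_{a-j}F+\theta D_aF+\kappa q_{a-1}F\Big],
\]
with equality if $K=0$.
\end{lemma}

\begin{proof}
Integrate $\sum_{r>K}\partial_{\lambda_r}(\theta\lambda_r^{1-a}Fp)$ over $\lambda_{K+1},\dots,\lambda_M$. The density vanishes when two particles meet and decays exponentially at infinity. For $K=0$ we also have $\lambda_1^{1-a}Fp=O(\lambda_1)$ as $\lambda_1\to0$. All terms are integrable, because $2\theta\ge1$ and $a+\deg F\le N$. So the integral is zero. Using
\[
2\theta^2\sum_{\substack{r,r'>K\\r\ne r'}}\frac{\lambda_r^{1-a}}{\lambda_r-\lambda_{r'}}
=-\theta^2\sum_{\substack{r,r'>K\\r\ne r'}}\sum_{j=1}^{a-1}y_r^jy_{r'}^{a-j}
=\theta(a-1)q_a-\sum_{j=1}^{a-1}q_jq_{a-j},
\]
we find that the right side of the claimed inequality minus its left side equals
\[
2\theta^2E'\Big[F\sum_{r'\le K<r}\frac{\lambda_r^{1-a}}{\lambda_r-\lambda_{r'}}\Big]\ge0.\qedhere
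\]
\end{proof}

We now send $M\to\infty$ with $N$ fixed. To avoid passing to subsequences, let $\E F$ be the limit of $E_MF$ along a fixed free ultrafilter, and let $\pr(A)=\E\mathbf 1_A$. We use only that $\E$ is linear and monotone and satisfies the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:rep}
The following hold whenever every argument of $W$ or $w$ has size at most $N$.
\begin{enumerate}
\item[(a)] $W(\mu)=\lim_{M\to\infty}E_Mq^{(0)}_\mu$, and $W(\mu)>0$.
\item[(b)] $W(\mu)\ge\theta^{\ell(\mu)-1}w_{|\mu|}$, \ $w_k^2\le w_{k-1}w_{k+1}$ for $k\ge2$, and $W(\mu\cup\nu)\ge W(\mu)W(\nu)$.
\item[(c)] $\E[\bar y_1^{d_1}\cdots\bar y_K^{d_K}]\le\prod_{r}(1+w_{d_r}/\theta)$ for integers $1\le d_1,\dots,d_K\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:ibp} with $\phi=1$, the function $W_M(\mu)=E_Mq^{(0)}_\mu$ is a $\kappa$-solution, while $W$ is a $0$-solution. Apply the argument of Lemma \ref{lem:max} to $\pm(W_M-W)$. By induction on the size $k$ it gives $(N-k+1)g\le O_N(\kappa)$, so $W_M\to W$. In particular $W\ge0$. Now \eqref{eq:loop} gives $W>0$ by induction on $2|\mu|-\ell(\mu)$.

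(b) With $q=q^{(0)}$ we have $q_aq_j\ge\theta q_{a+j}$ and $q_k^2\le q_{k-1}q_{k+1}$ pointwise, which gives the first two claims. For fixed $\nu$, the function $\mu\mapsto W(\mu)W(\nu)-W(\mu\cup\nu)$ is a $0$-subsolution, because the mergers with parts of $\nu$ in \eqref{eq:loop} are nonnegative. Lemma \ref{lem:max} gives the third claim.

(c) By Lemma \ref{lem:ibp}, $\nu\mapsto E_M[q_\nu^{(r-1)}\mid y_1,\dots,y_{r-1}]-W_M(\nu)$ is a $\kappa$-subsolution, so it is nonpositive. As $\bar y_r^d\le1+q_d^{(r-1)}/\theta$, we get
\[
E_M[\bar y_r^d\mid y_1,\dots,y_{r-1}]\le1+W_M((d))/\theta .
\]
Apply this for $r=K,K-1,\dots,1$ and let $M\to\infty$.
\end{proof}

\subsection{Outline of the Proof}

By Lemma \ref{lem:rep}, $W(\mu)$ is the expectation of a product of power sums. Keeping only the largest particle suggests $W(\mu)\approx\theta^{\ell-1}w_n$. Dividing by $b_\mu$ and optimizing over $\mu$ produces the constant $c_*$, and Lemma \ref{lem:rep}(b) makes this a rigorous lower bound.

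For the upper bound, we first show that the other particles contribute at most about $b_a\bar y_2^a$ to the $a$th power sum, even inside a product of total degree $n$ (Proposition \ref{prop:bulk}). If $y_1$ is well separated from $\bar y_2$, this contribution is harmless. Otherwise two particles must be unusually large, and Lemma \ref{lem:rep}(c) shows that this costs a factor exponentially small in $t$.

\subsection{Estimating the Remaining Particles}

\begin{lemma}\label{lem:bulk}
There is an absolute constant $L\ge1$ with the following property. Let $1\le a\le m\le N$ and put
\[
f(j)=L\Big(\frac{mj^2}{N^2}+(1-\theta)_+\frac{j^{3/2}}N\Big).
\]
Suppose that $f(a)\le1$, and that $y_{K+1}^a\le eZ^a$ wherever $\phi(y_{K+1})>0$. Then every test function $F$ of degree at most $m-a$ satisfies
\[
\E[q_a^{(K)}F]\le b_ae^{f(a)}\,\E[Z^aF].
\]
\end{lemma}

\begin{proof}
Write $q=q^{(K)}$ and $u_j=b_je^{f(j)}$. We use induction on $a$; the hypotheses for $a$ imply those for every $j<a$. By Lemma \ref{lem:rep}(a), test functions of degree at most $N$ have expectations bounded in $M$. So for $a\ge2$ the term $\kappa q_{a-1}F$ in Lemma \ref{lem:ibp} disappears in the limit.

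Since $\phi'\le0$ and $q_{a+j}\le y_{K+1}^aq_j$, we have $D_aF\le emZ^aF$. Two uses of the induction hypothesis give
\[
\E[q_jq_{a-j}F]\le u_j\E[q_{a-j}Z^jF]\le u_ju_{a-j}\E[Z^aF].
\]
As $Z\ge1$, it therefore suffices to prove
\[
\sum_{j=1}^{a-1}u_ju_{a-j}+e\theta m+\delta_{a,1}N^2/4\le N_au_a .
\]
After division by $N b_a$, this follows from
\begin{equation}\label{eq:slack}
e^{f(a)}-\delta_{a,1}-\sum_{j=1}^{a-1}p_a(j)e^{f(j)+f(a-j)}\ \ge\ \frac{e(1-\theta)_+a}N+\frac{e\theta m}{Nb_a}.
\end{equation}
By \eqref{eq:b}, the right side of \eqref{eq:slack} is at most $Cf(a)/(L\sqrt a)$.

For $a=1$ the left side is at least $f(1)$. For $a\ge2$ we have $f(j)\le(j/a)^{3/2}f(a)$. Hence $f(a)-f(j)-f(a-j)$ is always nonnegative, and it is at least $(1-\sqrt{2/3})f(a)$ for $a/3\le j\le2a/3$. These $j$ have total $p_a$-mass at least $c/\sqrt a$, by \eqref{eq:b}. Since $e^x-e^{x'}\ge x-x'$ for $x\ge x'\ge0$, the left side is at least $cf(a)/\sqrt a$. The constants $c,C$ do not depend on $L$, so \eqref{eq:slack} holds for large $L$.
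\end{proof}

For $\mu\vdash n$ define
\[
s=(16\pi\theta^2t)^{1/3},\qquad \xi_i=s\mu_i/n .
\]
Then $\sum_i\xi_i=s$, and \eqref{eq:b} gives
\begin{equation}\label{eq:xi}
\theta/b_{\mu_i}\le\xi_i^{3/2},\qquad\theta/b_{\mu_i}=\xi_i^{3/2}\big(1+O(1/\mu_i)\big).
\end{equation}

\begin{prop}\label{prop:bulk}
Let $N\ge4L^2$, $\mu\vdash n\le N$ and $K\ge0$. With $\eta=C\sqrt n/N$ for a suitable absolute constant $C$, so that $\eta n=C\sqrt t$,
\[
R(\mu)\le\E\prod_{i=1}^\ell\Big(K\xi_i^{3/2}y_1^{\mu_i}+(e^\eta\,\bar y_{K+1})^{\mu_i}\Big).
\]
\end{prop}

\begin{proof}
Take $\phi=1$, $Z=\bar y_{K+1}$, $m=n$ and $a_0=\lfloor N/(2L\sqrt n)\rfloor\ge1$. We claim that
\begin{equation}\label{eq:replace}
\E[q_a^{(K)}F]\le b_ae^{\eta a}\,\E[Z^aF]\qquad\text{whenever }a+\deg F\le n.
\end{equation}
For $a\le a_0$ this follows from Lemma \ref{lem:bulk}, since $f(a)\le2La\sqrt n/N\le1$. For $a>a_0$, use $q_a^{(K)}\le Z^{a-a_0}q_{a_0}^{(K)}$ and apply the lemma to the test function $Z^{a-a_0}F$. This gives the factor $eb_{a_0}\le C(a/a_0)^{3/2}b_a\le e^{Ca/a_0}b_a$, which proves \eqref{eq:replace}.

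Now insert $q_a^{(0)}\le\theta Ky_1^a+q_a^{(K)}$ into $W(\mu)=\E q_\mu^{(0)}$ and expand the product. In each term, replace the factors $q^{(K)}_{\mu_i}$ one at a time using \eqref{eq:replace}; the total degree remains $n$. Recombine the terms, divide by $b_\mu$, and use \eqref{eq:xi}.
\end{proof}

\subsection{Completion of the Proof}

The only fact about full cycles needed in the next proposition is that, for some absolute constant $T_0\ge2$,
\begin{equation}\label{eq:rough}
\log w_k=\log\Pi_k+O(\log t_k)\qquad(k\le N,\ t_k\ge T_0).
\end{equation}
The same estimate then holds for $\log(1+w_k/\theta)$. For $\UN$, \eqref{eq:rough} follows from \eqref{eq:cycle} and \eqref{eq:b}. For the other groups it follows from Proposition \ref{prop:cycle}, whose proof uses nothing from this section beyond Lemma \ref{lem:rep}.

\begin{prop}\label{prop:max}
For each of the three groups, as $t\to\infty$, uniformly in $n\le N$,
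\[
\max_{\mu\vdash n}R(\mu)=\big(1+O(t^{-1/3})\big)\,s^{-3/2}e^{3s/(2e)}R((n)).
\]
For $t\le T$, the maximum is bounded above by a constant depending only on $T$.
\end{prop}

\begin{proof}
We have $w_n/\theta=(1+O(1/n))s^{-3/2}R((n))$. So the first claim says that the maximum is $(1+O(t^{-1/3}))e^{3s/(2e)}w_n/\theta$.

\textbf{Step 1: the lower bound.} Let $\mu$ have $\ell=\lceil s/e\rceil$ parts that differ by at most one. By Lemma \ref{lem:rep}(b) and \eqref{eq:xi},
\[
R(\mu)\ge\frac{w_n}\theta\prod_i\frac\theta{b_{\mu_i}}=\frac{w_n}\theta\Big(\frac s\ell\Big)^{3\ell/2}e^{O(\ell^2/n)}.
\]
Here $\ell\log(s/\ell)=s/e+O(1/s)$, and $\ell^2/n=O(t^{-1/3})$ because $n\ge t$.

\textbf{Step 2: one separated particle.} Let $\mu$ be arbitrary, and let $Y$ be the product in Proposition \ref{prop:bulk} with $K=1$. Put $\delta=t/(10n)$ and $\Lambda=t/(10s)\asymp t^{2/3}$. On the event $A=\{e^{\eta+\delta}\bar y_2\le y_1\}$,
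\[
Y\le y_1^n\prod_i\big(\xi_i^{3/2}+e^{-\Lambda\xi_i}\big).
\]
For $\xi\le1/4$ we have $\xi^{3/2}+1\le1+\xi/2\le e^{3\xi/(2e)}$. For $\xi\ge1/4$, the inequality $\log\xi\le\xi/e$ gives $\xi^{3/2}+e^{-\Lambda\xi}\le e^{3\xi/(2e)}(1+4\xi e^{-\Lambda/4})$. Since $\E y_1^n\le w_n/\theta$,
\[
\E[Y\mathbf 1_A]\le\frac{w_n}\theta\exp\Big(\frac{3s}{2e}+4se^{-\Lambda/4}\Big).
\]

\textbf{Step 3: the complement.} Off $A$, using $1+\xi^{3/2}\le e^{3\xi/2}$,
\[
Y\le(e^{\eta+\delta}\bar y_2)^n\prod_i(1+\xi_i^{3/2})\le e^{t/10+O(\sqrt t)}\,\bar y_2^n .
\]
Let $k=\lceil n/2\rceil$ and $l=n-k$. By Lemma \ref{lem:rep}(c), \eqref{eq:rough} and \eqref{eq:Pi},
\[
\E\bar y_2^n\le\E[\bar y_1^k\bar y_2^l]\le t^{C}\,\Pi_k\Pi_l\le w_ne^{-t/4+O(\log t)}.
\]
So $\E[Y\mathbf 1_{A^c}]\le e^{-t/10}w_n$ for large $t$. This proves the first claim.

\textbf{Step 4: bounded $t$.} We may assume $T\ge T_0$. Let $k=\lceil(TN^2)^{1/3}\rceil\ge n$, so that $T\le t_k\le8T$. Apart from finitely many pairs $(n,N)$, we have $N\ge\max(k,4L^2)$. Proposition \ref{prop:bulk} with $K=0$ then gives $R(\mu)\le e^{C\sqrt T}\E\bar y_1^k\le e^{C\sqrt T}(1+w_k/\theta)$. This is bounded by \eqref{eq:rough} and \eqref{eq:Pi}.
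\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:U}]
For $\theta=1$ we have $s^{3/2}=4\sqrt{\pi t}$, $3s/(2e)=c_*t^{1/3}$ and $R((n))=\Pi_n$. So Proposition \ref{prop:max} gives the second formula, and hence the first for large $t$. For bounded $t$, both sides of the first formula are of order one.
\end{proof}

\section{Additional Estimates}

\subsection{The Optimal Constants}

For $\UN$ and $N\ge n$ there is a convergent expansion
\begin{equation}\label{eq:series}
R(\mu)=\sum_{g\ge0}r_g(\mu)N^{-2g},\qquad r_0=1,\quad r_g\ge0.
\end{equation}
Here $c_\mu r_g(\mu)$ is the number of factorizations of $\sigma$ into $|\sigma|+2g$ transpositions whose larger entries form a monotone sequence \cite{MN,CM}.

\begin{lemma}\label{lem:B}
We have $r_1(\mu)=B(\mu)\le\frac7{12}n^3$. For $n\ge2$ we have $Q(\mu)/8\le B(\mu)\le8Q(\mu)$.
\end{lemma}

\begin{proof}
A monotone factorization is the unique monotone shuffle of its restrictions to the orbits of the group that it generates. On an orbit containing $k$ cycles of $\sigma$, it has $2(k-1+h)$ more factors than the minimum, where $h\ge0$ is the genus. So for $g=1$ there is one exceptional orbit, with $(k,h)=(1,1)$ or $(2,0)$. For one cycle of length $a$, the count on that orbit is $c_a\sum_{j<a}j^2$, by \eqref{eq:cycle}. For two cycles of lengths $a,a'$, the genus zero formula of Goulden, Guay-Paquet and Novak \cite[Theorem 1.1]{GGN} gives the count $\frac{aa'}{2(a+a')}\binom{2a}a\binom{2a'}{a'}$. Dividing by $c_\mu$ gives $r_1=B$.

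The $(i,j)$ term of $B$ is at most $8\mu_i^2\mu_j^2/(\mu_i+\mu_j)\le2\mu_i\mu_j(\mu_i+\mu_j)$. With $x_i=\mu_i/n$ this gives
\[
B(\mu)\le n^3\sum_ix_i\psi(x_i),\qquad\psi(x)=2x-\tfrac53x^2 .
\]
The function $\psi$ increases on $[0,\frac12]$, and $\psi(\frac12)=\frac7{12}$. This settles the case $x_1\le\frac12$. Otherwise the sum is at most
\[
x_1\psi(x_1)+(1-x_1)\psi(1-x_1)=\tfrac13+x_1(1-x_1)\le\tfrac7{12}.
\]

Finally, $Q=\sum_j\mu_j^3+\sum_{i<j}\mu_i\mu_j^2$, and the $(i,j)$ term of $B$ lies between $\mu_i\mu_j^2$ and $8\mu_i\mu_j^2$. For $a\ge2$ we have $a^3/8\le\sum_{j<a}j^2\le a^3$. The number of parts equal to $1$ is at most $2\binom\ell2$ when $n\ge2$. These facts give the comparison of $Q$ and $B$.
\end{proof}

The next argument is the first-defect decomposition of \cite{CM}, phrased with a version of the Weingarten process of \cite{Nis}. The improvement comes from evaluating the expectations exactly.

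\begin{proof}[Proof of Theorem \ref{thm:const}]
Define a Markov chain on partitions. From $\mu=(a,\nu)$, with $a$ a largest part, it moves to $\mu'=\nu$ if $a=1$, and otherwise to $\mu'=(j,a-j,\nu)$ with probability $p_a(j)$. It reaches $\varnothing$ after $2n-\ell$ steps. Write $\mathbf E$ for its expectation. Dividing \eqref{eq:loop} by $Nb_\mu$ gives
\begin{equation}\label{eq:chain}
R(\mu)=\mathbf ER(\mu')+\frac{(1-\theta)(a-1)}NR(\mu)+\frac\theta{N^2}\sum_i\frac{\nu_ic_{a+\nu_i}}{c_ac_{\nu_i}}R(\nu^{i,a}).
\end{equation}
Thus $R(\mu)-1$ is the expected sum of the last two terms along the chain. Taking $\theta=1$ and $N\to\infty$ shows that the expected sum of the weights $\sum_i\nu_ic_{a+\nu_i}/(c_ac_{\nu_i})$ is $r_1(\mu)=B(\mu)$.

The expected sum of $a-1$ is $A(\mu)=\sum_iA_{\mu_i}$, where $A_a=a-1+2\sum_{j<a}p_a(j)A_j$. Using $\sum_ac_ax^a=\frac12(1-\sqrt{1-4x})$ we find
\[
\sum_ac_aA_ax^a=\frac x{1-4x}-\frac12\Big(\frac1{\sqrt{1-4x}}-1\Big),\qquad\text{so}\qquad A_a=\frac{4^{a-1}}{c_a}-(2a-1).
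\]
By \eqref{eq:b}, $A(\mu)\le\sqrt\pi\,n^{3/2}$ and $A_n\sim\sqrt\pi\,n^{3/2}$.

Let $R^*$ be the maximum of $R$ over partitions of size at most $n$. Since $R>0$, we obtain
\[
R^*\le1+\big((1-\theta)_+\sqrt{\pi t}+\tfrac7{12}\theta t\big)R^*,
\]
which gives the upper bounds. Equation \eqref{eq:chain} also gives $R(\mu)\ge e^{-(\theta-1)_+(a-1)/N}\mathbf ER(\mu')$. Iteration and Jensen's inequality yield $R(\mu)\ge e^{-(\theta-1)_+A(\mu)/N}$, which gives the lower bounds.

For optimality, let first $N\to\infty$ and then $n\to\infty$. For $\UN$ use \eqref{eq:series} and $B((n/2,n/2))\sim\frac7{12}n^3$. For the other groups use $R((n))=1+(1-\theta)A_n/N+O_n(N^{-2})$, which follows from \eqref{eq:chain}.
\end{proof}

The counterexample mentioned after Theorem \ref{thm:const} comes from $B((3,2))=42>5^3/3$.

\subsection{The Criterion for the Large--$N$ Limit}

In this subsection $\theta=1$. Theorem \ref{thm:const} for $t\le1$, and Theorem \ref{thm:U} with \eqref{eq:Pi} for $t\ge1$, give
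\begin{equation}\label{eq:exp}
1\le R(\mu)\le e^{Ct}\qquad(n\le N).
\end{equation}

\begin{lemma}\label{lem:bounded}
There are absolute constants $\gamma\in(0,1/100]$ and $C$ such that $Q(\mu)\le\gamma^2N^2$ implies $R(\mu)\le C$.
\end{lemma}

\begin{proof}
We take $\gamma$ small, and in particular $4L\gamma^2\le1$. Since $Q\ge1$ and $Q\ge n^2/2$, we have $N\ge100$ and $n\le\sqrt2\gamma N$. Put $X=q^{(0)}_\mu/b_\mu$, so that $R(\mu)=\E X$.

Fix $\epsilon>0$, and let $\phi$ equal $1$ on $(0,e^\epsilon]$ and $0$ on $[e^{2\epsilon},\infty)$. In $\E[\phi(y_1)q^{(0)}_{\mu\cup\mu}]$, remove the power sums from the smallest index to the largest. At each step use Lemma \ref{lem:bulk} with $K=0$ and with $m$ equal to the sum of the parts still present. For a part $a$ take $Z=1$ if $2\epsilon a\le1$, and $Z=e^{2\epsilon}$ otherwise. The exponents $f(a)$ add up to $LQ(\mu\cup\mu)/N^2\le4LQ(\mu)/N^2\le1$, so the lemma applies at every step. Let $v$ be the sum of the parts of $\mu$ that exceed $1/(2\epsilon)$. The factors $Z^a$ multiply to $e^{4\epsilon v}$, and $Q(\mu)\ge v^2/(4\epsilon)$. Therefore
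\begin{equation}\label{eq:wall}
\E[X^2\mathbf 1_{y_1\le e^\epsilon}]\le\exp(1+8\gamma N\epsilon^{3/2}).
\end{equation}

For $N^{-2/3}\le\epsilon\le1$ put $k=\lfloor N\sqrt\epsilon/2\rfloor\ge N\sqrt\epsilon/3$. By \eqref{eq:cycle}, \eqref{eq:b} and \eqref{eq:Pi},
\begin{equation}\label{eq:tail}
\pr(y_1>e^\epsilon)\le e^{-k\epsilon}b_k\Pi_k\le Ce^{-k\epsilon+t_k}\le C\exp(-N\epsilon^{3/2}/4).
\end{equation}
Split the range of $\log y_1$ at those points $2^jN^{-2/3}$, $j\ge0$, that are at most $1$, and apply Cauchy--Schwarz on each piece. On the last piece use $\E X^2=R(\mu\cup\mu)\le e^{C\gamma^3N}$, from \eqref{eq:exp}, in place of \eqref{eq:wall}. We get
\[
\E X\le C+C\sum_{j\ge0}\exp\Big(\tfrac12\big(16\sqrt2\,\gamma-\tfrac14\big)2^{3j/2}\Big)+C\exp\Big(C\gamma^3N-\frac N{24}\Big).
\]
This is bounded when $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The lower bound and the comparison of $B$ with $Q$ follow from \eqref{eq:series} and Lemma \ref{lem:B}. Let $N'=\lceil\sqrt Q/\gamma\rceil\ge n$, so that $N'\asymp\sqrt B$. If $B\le cN^2$ with $c$ small, then $N\ge N'$. Lemma \ref{lem:bounded}, applied in dimension $N'$, gives
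\[
\sum_{g\ge2}r_gN^{-2g}\le(N'/N)^4\sum_{g\ge2}r_g(N')^{-2g}\le CB^2/N^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
The first claim is \eqref{eq:exp}. For the second, write $\mu=\nu\cup(1^k)$, where $\nu$ has no part equal to $1$, so that $|\nu|\le2|\sigma|$. By Cauchy--Schwarz, $R(\mu)^2\le R(\nu\cup\nu)R((1^{2k}))$. Bound the first factor by \eqref{eq:exp}. Bound the second by Theorem \ref{thm:crit}, using $B((1^{2k}))\le2n^2$.
\end{proof}

\subsection{Logarithmic Asymptotics}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $H\ge0$ denote the maximum in the statement.

\textbf{Lower bound.} Let $k$ attain the maximum. If $k=0$, use Theorem \ref{thm:const}. Otherwise $k\log t\le\log\Pi_{n_k}\le t_{n_k}\le t$, so $k\le t/\log t$ and $t_{n_k}\to\infty$. Comparing $k$ with $k-1$ gives $\log(\Pi_{n_k}/\Pi_{n_{k-1}})\ge\log t\ge2$. If $n\le N/2$, the left side is at most $2\mu_kn^2/N^2$. In that case $\mu_k\ge N^2/n^2$, and $b_{\mu_i}\le t$ for $i\le k$. If $n>N/2$, then $b_{\mu_i}\le N\le8t$. In both cases Lemma \ref{lem:rep}(b), Theorem \ref{thm:const} and \eqref{eq:rough} give
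\[
R(\mu)\ge R(\mu_1,\dots,\mu_k)\,R(\mu_{k+1},\dots,\mu_\ell)\ge\theta^{k-1}w_{n_k}(8t)^{-k}e^{-\sqrt{\pi t}}=e^{H+o(t)}.
\]

\textbf{Upper bound.} Fix $K\ge1$ and put $d=\lceil n/K\rceil$. Expand the product in Proposition \ref{prop:bulk} according to the set $S$ of indices where the first summand is chosen. If $|S|=k$, then $\mu_S:=\sum_{i\in S}\mu_i\le n_k$. Lemma \ref{lem:rep}(c), \eqref{eq:rough} and \eqref{eq:Pi} give
\begin{align*}
\E\big[y_1^{\mu_S}\bar y_{K+1}^{\,n-\mu_S}\big]&\le\E\big[\bar y_1^{\max(n_k,d)}\bar y_2^d\cdots\bar y_{K+1}^d\big]\\
&\le t^{CK}\Pi_{n_k}\Pi_d^{K+1}\le\Pi_{n_k}e^{16t/K^2+o(t)}.
\end{align*}
Also, with a constant $C_K\ge1$ depending only on $K$,
\[
\sum_{|S|=k}\prod_{i\in S}K\xi_i^{3/2}\le K^k\Big(\frac{s^k}{k!}\Big)^{3/2}\le t^{-k}\Big(\frac{C_Kt}k\Big)^{3k/2},
\]
where the right side is read as $1$ for $k=0$. Therefore
\[
R(\mu)\le e^{16t/K^2+o(t)}\sum_{k=0}^\ell\Pi_{n_k}t^{-k}(C_Kt/k)^{3k/2}.
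\]
Each term with $k\le t/\log t$ is at most $e^H(C_K\log t)^{3t/(2\log t)}=e^{H+o(t)}$. Each remaining term is at most $e^t\varrho^k$, where $\varrho=(C_K\log t)^{3/2}/t$. These add up to at most $2e^t\varrho^{t/\log t}=e^{o(t)}$. So $\log R(\mu)\le H+16t/K^2+o(t)$, and $K$ is arbitrary.
\end{proof}

\section{Orthogonal and Symplectic Groups: Proof of Theorem \ref{thm:O}}

It remains to find a replacement for \eqref{eq:cycle}. Exact formulas for the corresponding hard-edge moments appear in \cite{MS}. We need asymptotics that are uniform in $n\le N$, and we obtain them from a recurrence.

\subsection{A Recurrence for the Full Cycle}

Define the rational functions
\[
\Omega_n(z)=(-1)^{n-1}\Wg^{\mathrm O}_z((n)),\qquad U_n(z)=\frac{c_n}{\prod_{|j|<n}(z+j)}.
\]

\begin{lemma}\label{lem:rec}
For $n\ge2$,
\begin{equation}\label{eq:rec}
\big((z-1)^2-(2n-1)^2\big)\Omega_n(z)=4\Omega_{n-1}(z)-\frac6nU_{n-1}(z-1).
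\end{equation}
\end{lemma}

\begin{proof}
Let $m_k^{\mathbb R}(M)$ and $m_k^{\mathbb C}(M)$ be the expectation of $\mathrm{Tr}\,(XX^*)^k$, where $X$ is an $M\times(M+\alpha)$ matrix of independent standard real, respectively complex, Gaussian variables. Cunden, Mezzadri, Simm and Vivo \cite[Theorem III.5]{CMSV} proved the following recurrence, which applies to negative $k$ when the moments are finite:
\begin{multline*}
m^{\mathbb R}_{k+1}(M)-2(2M+\alpha-1)m^{\mathbb R}_k(M)+\big(\alpha^2-(2k-1)^2\big)m^{\mathbb R}_{k-1}(M)\\
=\frac3{k-1}\Big((2M+\alpha-k-1)m^{\mathbb C}_k(M-1)-m^{\mathbb C}_{k+1}(M-1)\Big).
\end{multline*}
Take $\alpha=2N+1$ with $N\ge n$. The real eigenvalues have the law of $2\kappa\lambda_r$ in our ensemble with $\theta=\frac12$. The complex ones have the law of $\kappa\lambda_r$ with $\theta=1$ and with $\alpha$ in place of $N$. So for $1\le j\le n$, Lemma \ref{lem:rep}(a) and \eqref{eq:cycle} give
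\[
M^{-j}m^{\mathbb R}_{-j}(M)\to-\Omega_j(-2N),\qquad M^{-j}m^{\mathbb C}_{-j}(M)\to U_j(\alpha)=-U_j(-2N-1).
\]
Put $k=1-n$, divide by $M^n$ and let $M\to\infty$. This proves \eqref{eq:rec} at $z=-2N$ for all $N\ge n$, and hence as an identity of rational functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:O}}

\begin{prop}\label{prop:cycle}
As $t\to\infty$, uniformly in $n\le N$,
\[
R((n))=\big(1+O(t^{-1/2})\big)\,\Pi_n\times
\begin{cases}(N+n)^2/(2n^3),&G=\ON,\\ \sqrt\pi\,n^{3/2}/(N+n),&G=\SpN.\end{cases}
\]
\end{prop}

\begin{proof}
\textbf{The symplectic case.} Consider the rational functions
\[
h_k(x)=\prod_{j=1-k}^k(x+j),\qquad V_k(x)=-h_k(x)\,\Omega_k(-2x).
\]
Equation \eqref{eq:rec} becomes
\[
V_k(x)-V_{k+1}(x)=\frac3{2(k+1)}\,h_k(x)\,U_k(2x+1).
\]
The polynomial $h_k$ vanishes at $x=k-1$. At that point only the term $\rho=(k)$ of \eqref{eq:zonal} has a pole, so
\[
V_k(k-1)=\frac{k!}{(2k)!}\prod_{j=1}^k(k-1+j)=\frac12 .
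\]
In particular $V_{N+1}(N)=\frac12$. For $k\le N$ and $\alpha=2N+1$,
\[
0<h_k(N)=4^{-k}\prod_{i=1}^k\big(\alpha^2-(2i-1)^2\big)\le4^{-k}\alpha\prod_{|j|<k}(\alpha+j).
\]
So $0<h_k(N)U_k(\alpha)\le3b_k$. Summing over $n\le k\le N$ and using \eqref{eq:b} gives $V_n(N)=\frac12+O(t^{-1/2})$. The claim follows, because
\[
R((n))=\frac{4^n\,V_n(N)}{2c_n(N+n)}\,\Pi_n .
\]

\textbf{The orthogonal case.} Fix $N$, and consider indices $k\le N$ for which $t_k$ exceeds a large absolute constant. Put
\[
v_k=\frac{2U_{k-1}(N-1)}{k^3},\quad x_k=\frac{\Omega_k(N)}{v_k}>0,\quad P_k=(N-1)^2-(2k-1)^2,\quad S_k=\frac{4v_{k-1}}{v_k}.
\]
Then $S_k=(1+O(1/k))\big((N-1)^2-(k-2)^2\big)$. Together with \eqref{eq:rec} this gives
\begin{equation}\label{eq:x}
S_kx_{k-1}-P_kx_k=3k^2,\qquad S_k-P_k=3k^2\big(1+O(1/t_k)\big).
\end{equation}
We show that $\epsilon_k:=x_k-1$ is $O(1/t_k)$.

By the log-convexity in Lemma \ref{lem:rep}(b), the ratio $4\Omega_{k-1}(N)/\Omega_k(N)=P_k+3k^2/x_k$ is nonincreasing in $k$. Hence $1/x_k\le1/x_{k-1}+3/k$. If $x_k\le1$, this gives $x_{k-1}\le(1+O(1/k))x_k$, and then \eqref{eq:x} gives $3k^2\le3k^2(1+O(1/t_k))x_k$. So $\epsilon_k\ge-C/t_k$ in all cases.

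For the upper bound, \eqref{eq:x} gives
\begin{equation}\label{eq:eps}
S_k\epsilon_{k-1}-P_k\epsilon_k=O(k^2/t_k).
\end{equation}
For $k\ge N/2$ we have $P_k\le0$, and both $S_k$ and $|P_k|$ are $O(k^2)$. Thus $S_k\epsilon_{k-1}$ and $|P_k|\epsilon_k$ are both at least $-Ck^2/t_k$, and by \eqref{eq:eps} both are $O(k^2/t_k)$. Now $S_k\ge cN^2$ for $k\le0.9N$, and $|P_k|\ge cN^2$ for $k\ge0.8N$. So $\epsilon_k\le C'/t_k$ for $\lceil N/2\rceil-1\le k\le N$, with an absolute constant $C'$.

For $k<N/2$ we have $P_k>0$ and $S_k\ge P_k+2k^2$. If $C'$ is large enough, then $\epsilon_k\le C'/t_k$ and \eqref{eq:eps} imply
\[
S_k\epsilon_{k-1}\le(C'P_k+Ck^2)/t_k\le C'S_k/t_{k-1}.
\]
Downward induction on $k$ now gives the upper bound in the whole range. The claim follows from
\[
R((n))=x_n\,\frac{2c_{n-1}}{n^3c_n}\,(N+n-2)(N+n-1)\,\Pi_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:O}]
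Proposition \ref{prop:cycle} and \eqref{eq:b} imply \eqref{eq:rough}, so Proposition \ref{prop:max} applies to both groups. Substituting $s^{3/2}=4\theta\sqrt{\pi t}$, $3s/(2e)=c_*(\theta^2t)^{1/3}$ and the values of $R((n))$ gives the two formulas. For bounded $t$, the upper bound is in Proposition \ref{prop:max} and the lower bound is in Theorem \ref{thm:const}.
\end{proof}

\end{document}
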